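# Instability of parametric soliton-induced waveguides and three-wave solitons in two-color multistep cascading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the solitons with real envelopes formed when two polarizations of a fundamental wave share one second harmonic. Unless the polarizations are equivalent, we prove that *every three-wave soliton is unstable*, for any number of nodes and in both planar and bulk geometry. A two-wave soliton that passes the Vakhitov–Kolokolov test is stable if and only if it lies strictly below the cutoff of its first guided mode. In planar geometry we find the exact existence domain of the nodeless three-wave soliton and prove its uniqueness. This domain coincides with the window in which both two-wave solitons resist the orthogonal polarization.

---

Quadratic media can phase-match several parametric processes at once, which allows solitons with more than two components [1]. Kivshar, Sukhorukov, and Saltiel [2] proposed a two-color scheme in which two orthogonal polarizations of the fundamental frequency (FF) drive the same second harmonic (SH). They showed that a two-wave soliton acts as a waveguide for the other polarization, calculated its modes from an approximate profile, and found several exact three-wave solitons. They observed both amplification and steady propagation of a guided probe, and left the stability of the three-wave solitons open.

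Approximate three-wave profiles were later obtained in Ref. [3]. The examples in Ref. [3] and in Sec. 5.2 of the review [4] link changes of stability to the bifurcation of three-wave solitons, and show coexisting stable solitons of different polarization. Rigorous work on the model covers well-posedness, ground states, spectral stability of some explicit solutions, and uniqueness in special cases [5,6]. For the two-wave system, uniqueness and nondegeneracy of the positive soliton are known in one dimension [7] and, very recently, in higher dimensions [8].

The basic question remains: *can a quadratic soliton stably carry both polarizations?* Here we show that for real envelopes it cannot, except in one symmetric case. We use no approximation of the profiles and no expansion near a bifurcation point.

We start from the normalized model of Ref. [2], with $d=1$ (slab), $d=2$, or $d=3$ transverse coordinates:

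$$
\begin{aligned}
&iu_z+\Delta u-u+u^*w=0,\\
&iv_z+\Delta v-\alpha_1v+\chi v^*w=0,\\
&2iw_z+\Delta w-\alpha w+\tfrac12(u^2+v^2)=0,
\end{aligned}\tag{1}
$$

where $\alpha,\alpha_1,\chi>0$. We write $\kappa=\sqrt{\alpha_1}$. The system conserves

$$
P=\int |u|^2+\frac{|v|^2}{\chi}+4|w|^2,
$$

$$
S=\int|\nabla u|^2+|u|^2+\frac{|\nabla v|^2+\alpha_1|v|^2}{\chi}+|\nabla w|^2+\alpha|w|^2-\mathrm{Re}\,[(u^2+v^2)w^*].
$$

Its solutions are global in $H^1$ [6]. The flow is smooth, since it is obtained by contraction with a polynomial nonlinearity. Below, $\|\cdot\|$ is the $H^1$ norm and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. *Stability* means orbital stability in $H^1$, modulo translations and the phase shifts $(e^{i\theta}u,e^{i\theta}v,e^{2i\theta}w)$.

A *soliton* is a nonzero real $z$-independent solution $\Phi=(u,v,w)$ in $H^1$. It is smooth and decays exponentially. With $G=(-\Delta+\alpha)^{-1}$, it satisfies $w=\frac12G(u^2+v^2)>0$. It is a *three-wave* soliton if $u\not\equiv0$ and $v\not\equiv0$.

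For a perturbation $f+ig$ with real $f$ and $g$, the quadratic part of $S$ is $Q_+(f)+Q_-(g)$, where

$$
\begin{aligned}
Q_+(f)&=q_1(f_1)+q_2(f_2)+q_3(f_3)-2\int(uf_1+vf_2)f_3,\\
Q_-(g)&=Q_+(g)+2\int w(g_1^2+g_2^2),
\end{aligned}\tag{2}
$$

$$
q_1(\phi)=\int|\nabla\phi|^2+(1-w)\phi^2,\qquad
q_2(\phi)=\int\frac{|\nabla\phi|^2+\alpha_1\phi^2}{\chi}-w\phi^2,\qquad
q_3(\phi)=\int|\nabla\phi|^2+\alpha\phi^2 .
$$

Let $L_\pm$ be the operators of $Q_\pm$, and let $M=\mathrm{diag}(1,1/\chi,2)$. A perturbation proportional to $e^{\lambda z}$ obeys

$$
L_+f+\lambda Mg=0,\qquad L_-g-\lambda Mf=0. \tag{3}
$$

Each of $Q_\pm$ is an equivalent squared $H^1$ norm plus a compact form. Positive definiteness on a closed subspace therefore implies coercivity there.

The SH equation gives $q_3(\phi)=\int w^2|\nabla(\phi/w)|^2+\int(u^2+v^2)\phi^2/(2w)$ for compactly supported $\phi$. By Fatou's lemma, the same relation holds with "$\geq$" on all of $H^1$. Completing squares, we obtain the key inequality

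$$
Q_-(g)\ge q_1(g_1)+q_2(g_2)+\int w^2\Big|\nabla\frac{g_3}{w}\Big|^2+\int\frac{(2wg_1-ug_3)^2+(2wg_2-vg_3)^2}{2w}. \tag{4}
$$

We combine it with a version of the Grillakis–Jones criterion [9]. We include a proof, because we need a version with no assumptions on the kernels of $L_\pm$.

**Criterion.** *Suppose $Q_+$ is negative definite on a subspace $E$ of dimension $\ell+1$, and $Q_-$ is positive definite on a closed subspace $Z$ of codimension $\ell$. Then (3) has a real eigenvalue $\lambda>0$, and $\Phi$ is unstable.*

Consider the form $B_\lambda(f,g)=Q_+(f)-Q_-(g)+2\lambda\langle Mf,g\rangle$. For some small $\lambda_0>0$ it is negative definite on $E\times Z$. Choose increasing subspaces $X_j\supset E$ of dimension $j$ whose union is dense in $(H^1)^3$. On $X_j\times X_j$, the form $B_{\lambda_0}$ has at least $(\ell+1)+(j-\ell)=j+1$ negative eigenvalues. For large $\lambda$, the form $B_\lambda$ has exactly $j$. Hence it has a null vector $(f,g)$ at some $\lambda_j>\lambda_0$.

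This vector solves (3) when tested against $X_j$. Testing with $f$ and $g$ gives

$$
\lambda_j\big(\langle Mf,f\rangle+\langle Mg,g\rangle\big)=2\int w(f_1g_1+f_2g_2),\qquad Q_+(f)+Q_-(g)=0 .
$$

The first identity bounds $\lambda_j$ by $\max(1,\chi)\max w$. Normalize the null vectors in $H^1$. The second identity keeps the compact part of $Q_+(f)+Q_-(g)$ away from zero, so a subsequence has a nonzero weak limit. This limit solves (3) with $\lambda\geq\lambda_0$.

For nonlinear instability we follow the idea of Ref. [10]. The flow over unit distance maps $\Phi+h$ to $\Phi+\mathcal Th+O(\|h\|^2)$, where $\mathcal T$ has spectral radius $r\ge e^\lambda>1$. In particular $\|\mathcal T^k\|\le Cr^{3k/2}$. A spectral point $\mu$ with $|\mu|=r$ is an approximate eigenvalue. So, for any $n$, there is a unit vector $e$ in the complexified space such that $\mathcal T^ke-\mu^ke$ is as small as we wish for all $k\le n$.

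The operator $\mathcal T$ fixes the tangent space $T$ of the orbit of $\Phi$, whereas $|\mu-1|\ge r-1$. Thus $e$ stays a fixed distance from the complexification of $T$. We can choose its phase so that $\mathrm{dist}(\mathrm{Re}\,\mu^ne,T)\ge c_0r^n$, with $c_0>0$ independent of $n$. Start from $h_0=\epsilon r^{-n}\mathrm{Re}\,e$. Induction on $k$ gives

$$
\|h_k-\mathcal T^kh_0\|\le C\epsilon^2\sum_{j<k}r^{3(k-1-j)/2}r^{2(j-n)}\le C'\epsilon^2r^{2(k-n)},\qquad k\le n .
$$

For a small fixed $\epsilon$, the point $\Phi+h_n$ is therefore at distance at least $c_0\epsilon/2$ from the orbit. Since $h_0\to0$ as $n\to\infty$, the criterion is proved.

We turn first to the waveguides. For $v=0$ and every $\alpha>0$, there is a unique positive soliton $(u_0,w_0)$ up to translation, and it is radial. The two-wave block $L_0$ of $L_+$ has one negative eigenvalue, and its kernel is generated by translations [7,8]. The model thus has two basic solitons,

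$$
\Phi_A=(u_0,0,w_0),\qquad \Phi_B=(0,V/\sqrt\chi,W/\chi),
$$

where $(V,W)$ is $\alpha_1(u_0,w_0)(\kappa x)$ taken at mismatch $\alpha/\alpha_1$. Define

$$
\nu(k;F)=\min_\phi\frac{\int|\nabla\phi|^2+k^2\phi^2}{\int F\phi^2},\qquad
\chi_A=\nu(\kappa;w_0),\qquad \chi_B=\frac1{\nu(1;W)}. \tag{5}
$$

These thresholds depend only on $\alpha$, $\alpha_1$, and $d$. A stationary guided mode of $\Phi_A$, in the sense of Ref. [2], is a zero mode of $q_2$. The fundamental mode requires $\chi=\chi_A$, and all higher modes require $\chi>\chi_A$.

The Vakhitov–Kolokolov condition for the two-wave system reads

$$
\langle L_0^{-1}\Psi,\Psi\rangle<0,\qquad \Psi=(u_0,4w_0). \tag{6}
$$

It says that $dP/d\beta>0$ along the two-wave family $(ue^{i\beta z},we^{2i\beta z})$. At $\alpha=4$ it follows from the scaling law $P\propto(1+\beta)^{2-d/2}$, and by continuity it holds for nearby $\alpha$. For $d=1$ it is found numerically to hold for $\alpha>\alpha_{\rm cr}\approx0.2$ [11]. If the slope is negative, the soliton is already unstable at $v=0$ [11,12].

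**Result I.** *Let $(\alpha_1,\chi)\ne(1,1)$. If $\chi>\chi_A$, then $\Phi_A$ is unstable, with a real positive eigenvalue. If (6) holds, then $\Phi_A$ is stable for $\chi<\chi_A$ and unstable at the cutoff $\chi=\chi_A$.*

At $\Phi_A$ the $v$ block decouples in $Q_\pm$, and it is positive in $Q_-$. Also $q_1\ge0$, because $u_0>0$ is its zero mode. By (4), $Q_-\ge0$, with kernel spanned by $(u_0,0,2w_0)$.

If $\chi>\chi_A$, take $\psi$ with $q_2(\psi)<0$. The criterion then applies with $E=\mathrm{span}\{(u_0,0,2w_0),(0,\psi,0)\}$ and $Z=\{g:g_3\perp w_0\}$.

If $\chi<\chi_A$, then $q_2>0$. By (6), the Hessian of $S$ is positive on the tangent space to $P=\mathrm{const}$, modulo the symmetries. This is the standard sufficient condition for stability [12].

At the cutoff the linearization does not decide. As in other degenerate problems [13], we construct a quantity that changes monotonically along the flow. Let $\psi>0$ be the guided mode, normalized by $\chi^{-1}\int\psi^2=\int u_0^2=m$, and put $\rho=\psi^2-u_0^2$. We have $\rho\not\equiv0$, since $\psi=u_0$ would give $\alpha_1-\chi w_0=1-w_0$ and hence $\alpha_1=\chi=1$.

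For arbitrary fields $u$, $v$, and $w=w_0+h$, the equations for $\Phi_A$ give the exact identity

$$
\begin{aligned}
S-S(\Phi_A)={}&q_1(u)+q_2(v)+q_3(h)+2\int w_0[(\mathrm{Im}\,u)^2+(\mathrm{Im}\,v)^2]\\
&-\mathrm{Re}\int(u^2+v^2-u_0^2)h^* .
\end{aligned}\tag{7}
$$

Here the $q_j$ are taken at $\Phi_A$ and summed over real and imaginary parts.

Let $s\neq0$ be small and $c=\sqrt{1-s^2}$. Launch $u=\tau cu_0$, $v=\tau s\psi$, $h=ts^2G\rho$, where $\tau=1+O(ts^2)$ is chosen to make $P=P(\Phi_A)$. By (7),

$$
S-S(\Phi_A)=-ts^4\langle\rho,G\rho\rangle+O(t^2s^4)=:-\delta .
$$

For a small fixed $t>0$ we have $\delta>0$, and these data tend to $\Phi_A$ as $s\to0$.

Suppose the resulting radial solution stays in a small neighborhood of the orbit. Set

$$
\xi=\int uu_0,\qquad \eta=\chi^{-1}\int v\psi,\qquad \Lambda=\mathrm{Im}(\xi^*\eta).
$$

The quantity $\Lambda$ is phase invariant and bounded in terms of $P$. At each $z$, fix the phase by $\xi>0$, redefine $s=\mathrm{Re}\,\eta/m$ and $c=\sqrt{1-s^2}$, and write

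$$
(u,v,w)=(cu_0,s\psi,w_0)+R,\qquad R=(a,b,h).
$$

Then $\mathrm{Im}\,a\perp u_0$ and $\mathrm{Re}\,b\perp\psi$. Conservation of $P$ gives $\langle\Psi,\mathrm{Re}(a,h)\rangle=O((s^2+\|R\|)\|R\|)$. Identity (7) becomes

$$
-\delta=Q_+(\mathrm{Re}R)+Q_-(\mathrm{Im}R)-s^2\int\rho\,\mathrm{Re}\,h+O\big((|s|+\|R\|)\|R\|^2\big).
$$

By (6), the quadratic part is coercive on radial functions under these three constraints. So, for some $\gamma>0$,

$$
s^2\int\rho\,\mathrm{Re}\,h\ge\delta+\gamma\|R\|^2 . \tag{8}
$$

In particular, $s$ never vanishes and $\|R\|\le Cs^2$.

On the other hand, (1) gives $i\xi_z=\int u_0(w_0u-wu^*)$ and $i\eta_z=\int\psi(w_0v-wv^*)$. Both are $O(\|R\|)$. Up to $O(\|R\|^2)$, their real parts are $-c\int u_0^2\,\mathrm{Re}\,h$ and $-s\int\psi^2\,\mathrm{Re}\,h$. Since $\xi=cm+O(\|R\|)$ and $\eta=sm+O(\|R\|)$, we find

$$
\Lambda_z=mcs\int\rho\,\mathrm{Re}\,h+O(\|R\|^2).
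$$

With (8), this gives $s\Lambda_z\ge m\delta/2$ in a small enough neighborhood. As $s$ keeps its sign and $|s|<1$, the quantity $\Lambda$ is unbounded, a contradiction. This proves Result I.

Because $\|R\|\le Cs^2$ up to the exit from the neighborhood, the probe grows to a fixed amplitude, however weak it was at the input. Result I agrees with the amplification seen in Ref. [2] at the cutoff with $\alpha=4$ and $\chi=2$. The steady propagation seen there at $\chi=1$ belongs to the excluded case $\alpha_1=\chi=1$. In that case (1) is invariant under rotations of $(u,v)$, and the guided mode only rotates the polarization.

A rescaling exchanges $u$ and $v$ and replaces $(\alpha,\alpha_1,\chi)$ by $(\alpha/\alpha_1,1/\alpha_1,1/\chi)$. Hence, if (6) holds at $\alpha/\alpha_1$, the soliton $\Phi_B$ is stable exactly when $\chi>\chi_B$.

We now allow both FF components to have finite amplitude.

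**Result II.** *Let $d\le3$ and $(\alpha_1,\chi)\ne(1,1)$. Every three-wave soliton has a real positive eigenvalue and is unstable.*

First, $u^2$ and $v^2$ are linearly independent. Otherwise $v$ is locally a constant multiple of $u$ on the open set $\{u\ne0\}$, so $\alpha_1-\chi w=1-w$ there. If $\chi=1$, this forces $\alpha_1=1$. If $\chi\ne1$, then $w$ is constant on this set, and by the SH equation so is $u^2$. The set is then also closed, hence equal to $\mathbb R^d$, which contradicts decay.

For $j=1,2$, let $N_j$ be the span of the eigenfunctions of $q_j$ with negative eigenvalues. These spaces are finite dimensional because $w$ decays. Let $n=\dim N_1+\dim N_2$, and define

$$
Z=\{g:\ g_1\perp N_1,\ g_2\perp N_2,\ g_3\perp w\},
$$

$$
E=\{(f_1,f_2,G(uf_1+vf_2)):\ f_1\in N_1\oplus\mathbb Ru,\ f_2\in N_2\oplus\mathbb Rv\}.
$$

On $Z$, every term on the right of (4) is nonnegative. If they all vanish, then $g_3\propto w$, so $g_3=0$ and then $g_1=g_2=0$. Thus $Q_-$ is positive definite on $Z$, which has codimension $n+1$.

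The functions $u$ and $v$ are zero modes of $q_1$ and $q_2$, so $\dim E=n+2$. On $E$,

$$
Q_+(f)=q_1(f_1)+q_2(f_2)-q_3(f_3)\le0 .
$$

Equality requires $f_1=\sigma_1u$, $f_2=\sigma_2v$, and $\sigma_1u^2+\sigma_2v^2=0$, so that $f=0$. The criterion applies with $\ell=n+1$, and Result II follows.

The mechanism is that the shared SH provides one unstable amplitude direction for each polarization, while the phase locking leaves only one conserved power to constrain them. The result covers all the exact three-wave solutions of Ref. [2], including those with a node.

It remains to find where the three-wave solitons exist. We do this for the nodeless ones, $u,v>0$, in the slab geometry.

**Result III.** *Let $d=1$ and $\alpha_1\ne1$. Then*

$$
\min(\kappa,\kappa^2)<\chi_B<\chi_A<\max(\kappa,\kappa^2). \tag{9}
$$

*A nodeless three-wave soliton exists if and only if $\chi_B<\chi<\chi_A$, and it is unique up to translation. These solitons form one smooth branch joining $\Phi_B$ to $\Phi_A$.*

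The proof is by continuation, as in the two-wave case [7]. The main new step is nondegeneracy, step (iii).

(i) *Bounds on $\chi$.* For a positive decaying $F$, the ratio $\nu(k;F)/k^2$ strictly decreases with $k$, by (5). The ratio $k/\nu(k;F)$ is the top eigenvalue of the kernel $\frac12\sqrt{F(x)}\,e^{-k|x-y|}\sqrt{F(y)}$, so it also strictly decreases. Hence $\nu(\kappa;F)/\nu(1;F)$ lies strictly between $\kappa$ and $\kappa^2$. This ratio equals $\chi_A$ for $F=w_0$ and $\chi_B$ for $F=W$. It equals $\chi$ when $F$ is the SH field of a nodeless soliton.

Next, minimize $\|\phi\|^2q_3(F)^{1/2}/\int F\phi^2$ over nonnegative $\phi$ and $F$. The minimum is attained, by rearrangement and the compactness in $L^3$ of $H^1$-bounded even decreasing sequences. After scaling the amplitudes, a minimizer is a positive two-wave soliton, hence $(u_0,w_0)$. Therefore $\nu(1;F)^2q_3(F)\ge q_3(w_0)$ for all $F$. In the same way, $\nu(\kappa;F)^2q_3(F)\ge q_3(W)$. Taking $F=W$ in the first inequality and $F=w_0$ in the second, we get

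$$
\chi_B\le[q_3(W)/q_3(w_0)]^{1/2}\le\chi_A. \tag{10}
$$

(ii) *Symmetry.* We use moving planes. For a nodeless soliton put $D(x)=\Phi(2t-x)-\Phi(x)$ on $x>t$, and write $u_t(x)=u(2t-x)$, $v_t(x)=v(2t-x)$. Then

$$
\begin{aligned}
-D_1''+D_1&=wD_1+u_tD_3,\\
-D_2''+\alpha_1D_2&=\chi(wD_2+v_tD_3),\\
-D_3''+\alpha D_3&=\tfrac12(u+u_t)D_1+\tfrac12(v+v_t)D_2 .
\end{aligned}
$$

Test these equations with the negative parts $D^-$, using $u_t<u$ where $D_1<0$ and $v_t<v$ where $D_2<0$. This gives $\|D^-\|^2\le C\|D^-\|^2\int_{\Omega_t}(u+v+w)$, where $\Omega_t$ is the set on which $D^-\ne0$. So $D\ge0$ whenever the integral is small, and in particular for large $t$.

Lower $t$ as long as $D\ge0$. By decay, this stops at a finite $t_0$. If $D\not\equiv0$ at $t_0$, the equations make all its components positive. The integral is then small for $t$ near $t_0$, a contradiction. Thus $\Phi$ is even about $t_0$, and we set $t_0=0$. For $t>0$ the same equations give $-2\Phi'(t)=D'(t)>0$ in each component.

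(iii) *$L_+$ has no even zero mode.* Consider $Q_+$ on the half-line $x>0$. The vector $\varphi=-\Phi'$ is positive there and solves $L_+\varphi=0$. For $f_j=\varphi_j\theta_j$ with compact support,

$$
Q_+(f)=\int\varphi_1^2\theta_1'^2+\frac{\varphi_2^2\theta_2'^2}{\chi}+\varphi_3^2\theta_3'^2+u\varphi_1\varphi_3(\theta_1-\theta_3)^2+v\varphi_2\varphi_3(\theta_2-\theta_3)^2 .
$$

Hence $Q_+\ge0$ on the subspace $H_0=\{f:f(0)=0\}$, which has codimension three.

The solutions of $L_+f=0$ that decay at $+\infty$ form a three-dimensional space. Set $X=(-f_1,-f_2/\sqrt\chi,f_3)$, and let $Y\subset\mathbb R^6$ be the space of their data $(X,X')$ at $x=0$. In terms of $p_1=-f_1/u$ and $p_2=-f_2/v$, the equations are

$$
(u^2p_1')'=u^2f_3,\qquad (v^2p_2')'=\chi v^2f_3,\qquad f_3''=\alpha f_3+u^2p_1+v^2p_2 .
$$

All the coefficients are positive, and $u'(0)=v'(0)=0$. If the six data are nonnegative, then $p_1$, $p_2$, $f_3$, and their derivatives stay nonnegative. Decay then forces $f_3\equiv0$, and so $p_1=p_2=0$.

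Thus $Y$ meets the closed positive orthant only at the origin. By the separation theorem, $Y^\perp$ contains a vector with all entries positive. The Wronskian $X\cdot\tilde X'-X'\cdot\tilde X$ of two decaying solutions vanishes, so $Y^\perp=\{(X',-X):(X,X')\in Y\}$. Hence some decaying solution $y$ has $X'(0)>0$ and $X(0)<0$ in every component. For this solution,

$$
Q_+(y)=-X(0)\cdot X'(0)>0 .
$$

As $y$ is $Q_+$-orthogonal to $H_0$, we have $Q_+\ge0$ on $H_0\oplus\mathbb Ry$, which has codimension two.

Now suppose $\zeta\ne0$ is an even zero mode. The space $E$ from Result II is even and two dimensional, since $n=0$. So some nonzero $e+\sigma\zeta$ with $e\in E$ lies in $H_0\oplus\mathbb Ry$. Then $Q_+(e)=Q_+(e+\sigma\zeta)\ge0$, which forces $e=0$. Next, $Q_+(\zeta)=0$ forces $\zeta\in H_0$. So $\zeta(0)=\zeta'(0)=0$ and $\zeta=0$, a contradiction.

(iv) *Compactness.* By (i), $\chi$ stays in a compact subset of $(0,\infty)$. Every soliton satisfies the first integral

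$$
u'^2+\frac{v'^2}{\chi}+w'^2+u^2(w-1)+v^2\Big(w-\frac{\alpha_1}{\chi}\Big)-\alpha w^2=0. \tag{11}
$$

At $x=0$ we also have $\alpha w\le(u^2+v^2)/2$, because $w''(0)\le0$. Together with $\nu(1;w)=1$, this gives $1<w(0)\le2\max(1,\alpha_1/\chi)$. The FF equations then keep $u$ and $v$ above half their maxima on an interval of fixed length. So $w=\frac12G(u^2+v^2)$ bounds $u(0)$ and $v(0)$.

Any sequence of nodeless solitons therefore has a subsequence converging locally to a nonzero solution that is monotone for $x>0$. At infinity this limit tends to an equilibrium. There $u(w-1)=v(w-\alpha_1/\chi)=0$, so (11) gives $w=0$, and then $u=v=0$. By monotonicity the tails of the sequence are uniformly small. By comparison they decay exponentially and uniformly, so the convergence holds in $H^2$.

The limit is either a nodeless three-wave soliton or one of $\Phi_A$, $\Phi_B$. Passing to the limit in $\nu(\kappa;w)=\chi$ and $\nu(1;w)=1$ shows that $\Phi_A$ can occur only at $\chi=\chi_A$, and $\Phi_B$ only at $\chi=\chi_B$.

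(v) *Continuation.* At $(\chi_A,\Phi_A)$ the even kernel of the linearization is spanned by $(0,\psi,0)$. The crossing is transversal, since $\int w_0\psi^2>0$. By the Crandall–Rabinowitz theorem [14], the nearby solutions with $v\not\equiv0$ form a single curve with $v=s(\psi+o(1))$. The lowest eigenvalues of $q_1$ and $q_2$ are simple and isolated, so $u$ and $v$ remain ground states and do not change sign. Hence exactly one arc of nodeless solitons, $s>0$, ends at $\Phi_A$.

The same remark shows that positivity persists near any nodeless soliton. By (iii) and the implicit function theorem, each connected family of even nodeless solitons is a smooth graph over an open interval of $\chi$. By (iv), each of its two endpoints is $\chi_A$ or $\chi_B$. At least one family exists, so (10) gives $\chi_B<\chi_A$, and every family covers exactly $(\chi_B,\chi_A)$. Every family ends at $\Phi_A$ and so contains the single arc found above. There is thus only one family, which proves Result III.

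Table I collects the results for the slab geometry.

**Table I.** Solitons for $d=1$ and $\alpha_1\ne1$. The first two soliton columns assume (6) at $\alpha$ and at $\alpha/\alpha_1$, respectively.

| Range | $\Phi_A$ | $\Phi_B$ | Nodeless three-wave | Other three-wave, if any |
|---|---|---|---|---|
| $\chi\le\chi_B$ | stable | unstable | none | unstable |
| $\chi_B<\chi<\chi_A$ | stable | stable | unique, unstable | unstable |
| $\chi\ge\chi_A$ | unstable | stable | none | unstable |

Each threshold is explicit on one line in the parameter plane, where the SH profile is a $\mathrm{sech}^2$ function:

$$
\chi_A=\frac{\kappa(2\kappa+1)}{3}\quad(\alpha=1),\qquad \chi_B=\frac{3\kappa^2}{\kappa+2}\quad(\alpha=\alpha_1).
$$

For $\alpha_1=1/4$ the first formula gives $\chi_A=1/3$, the starting point of the exact nodeless family of Ref. [2]. By Result III, that family gives the only nodeless three-wave soliton at its parameters.

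For an experiment, the results suggest using the two processes for polarization switching rather than for steady guiding. Take the value $\chi\approx1.92$ estimated in Ref. [2] for LiNbO$_3$. By (9), both polarizations can be stable only if $\chi<\alpha_1<\chi^2$, that is, for $\alpha_1$ between about $1.92$ and $3.69$. Below this range $\Phi_A$ is unstable, and above it $\Phi_B$ is unstable, whatever the SH mismatch.

In conclusion, for inequivalent polarizations no real three-wave soliton of the model (1) is stable. A two-wave soliton that satisfies (6) is stable exactly when it lies strictly below the cutoff for guiding the other polarization. In the slab geometry, a window of polarization bistability is present whenever $\alpha_1\neq1$ and both solitons satisfy (6), and it is exactly the existence domain of the unique nodeless three-wave soliton. We have not treated stationary states with genuinely complex profiles or the range $\alpha_1\le0$.

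---

[1] A. V. Buryak, P. Di Trapani, D. V. Skryabin, and S. Trillo, Phys. Rep. **370**, 63 (2002).

[2] Yu. S. Kivshar, A. A. Sukhorukov, and S. M. Saltiel, Phys. Rev. E **60**, R5056 (1999); arXiv:patt-sol/9905002.

[3] A. A. Sukhorukov, Phys. Rev. E **61**, 4530 (2000); arXiv:patt-sol/9909001.

[4] S. M. Saltiel, A. A. Sukhorukov, and Yu. S. Kivshar, Prog. Opt. **47**, 1 (2005); arXiv:nlin/0311013.

[5] A. Pastor, Commun. Pure Appl. Anal. **18**, 2217 (2019).

[6] N. Noguera and A. Pastor, arXiv:1908.04159.

[7] O. Lopes, Electron. J. Differential Equations **2009**, No. 162 (2009).

[8] R. Chen and J. Wang, arXiv:2612.05010, Theorem 1.1 (needed here only for Result I with $d=2,3$).

[9] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, J. Differential Equations **71**, 34 (1988).

[10] D. B. Henry, J. F. Perez, and W. F. Wreszinski, Commun. Math. Phys. **85**, 351 (1982).

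[11] D. E. Pelinovsky, A. V. Buryak, and Yu. S. Kivshar, Phys. Rev. Lett. **75**, 591 (1995).

[12] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

[13] M. Ohta, arXiv:1010.1511; S. Kawahara and M. Ohta, arXiv:1602.01201.

[14] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
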